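# Exactness of the Coarse-Grained Law for Controlling Quantum Chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the least fluence with which a single field can steer a random matrix system from one random state to another. For $N\times N$ Gaussian orthogonal matrices and any target time $T\ge(\log N)^A$, in units of the inverse level spacing, we prove that the yield $p$ costs $[2\arcsin^2\sqrt p+O(N^{-c})]/T$. This includes perfect control, $p=1$. The Rabi-type law that Takami, Fujisaki and Miyadera obtained from a long-time ansatz is therefore the optimum over all fields. Moreover, it has no corrections in powers of $1/T$. We first show that the optimal field of an auxiliary problem is unique and stable, and then derive a closed Hamilton–Jacobi equation for the optimal value averaged over targets.

## I. Introduction

A basic question in quantum control is how much field energy a given transition requires. For two resonantly driven levels, the pulse area gives the answer [1]. For many levels, controllability theorems guarantee that suitable fields exist [2], and optimal control theory provides iterations that converge to stationary fields [3,4]. Neither gives the least cost. The difficulty is greatest for quantum chaos systems, modeled by random matrices [5], where a typical transition involves all eigenstates at once.

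Takami, Fujisaki and Miyadera [6] approached this problem through a coarse-grained (CG) picture. They assumed that the controlled state rotates between the freely evolving initial and target states. In the units of Sec. II, they obtained an analytic field together with the relations

$$
J_0=\sin^2\Omega T,\qquad \int_0^T\varepsilon^2dt=2\Omega^2T \tag{1}
$$

between the yield $J_0$, the fluence and a CG Rabi frequency $\Omega$. Takami and Fujisaki later refined the field and argued, using rotating-wave and random-phase approximations, that it gives perfect control as $T,N\to\infty$ [7]. They also observed that at finite $T$ and $N$ it lets population leak out of the two-state subspace. Extensions to banded matrices followed [8].

Other studies address reachability and control time. They include information-theoretic bounds [9], the use of chaos as a resource for targeting [10], and time estimates for unbounded fields [11]. To our knowledge, two questions about Eq. (1) have remained open. Can a field outside the CG ansatz do better? And how does the optimum change when $T$ is finite?

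We answer both. Equation (1) describes the global optimum, with an error bounded by a power of $1/N$ even when $T$ is only a power of $\log N$. In that regime the error is smaller than every power of $1/T$.

Section II states the result. Section III justifies coarse graining uniformly over weak fields, and Sec. IV locates the optimal field. In Sec. V we remove the finite-time errors by a Hamilton–Jacobi argument, in the spirit of those used for mean-field disordered systems [12]. Section VI discusses what remains open.

## II. Optimal Control of Random Matrix Systems

### A. Model and Main Result

We set $\hbar=1$ and use the Hamiltonian of Ref. [6],

$$
H[\varepsilon(t)]=H_0+\varepsilon(t)V .
$$

Here $V$ belongs to the Gaussian orthogonal ensemble (GOE), with variance $1$ off the diagonal and $2$ on it. The matrix $H_0$ is $\sqrt N/\pi$ times an independent copy of $V$, so its level spacing at the band center is $1$. The states $\varphi_i,\varphi_f$ are independent normalized complex Gaussian vectors.

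For a real field $\varepsilon\in L^2[0,T]$, let $\phi(t)$ solve Schrödinger's equation with $\phi(0)=\varphi_i$, and put $J_0=|\langle\varphi_f|\phi(T)\rangle|^2$. The least fluence giving yield $p$ is

$$
\mathcal F(p)=\inf\{\|\varepsilon\|^2:\ J_0\ge p\},\qquad \|\varepsilon\|^2=\int_0^T\varepsilon^2dt .
$$

The field may depend arbitrarily on the matrices and the states.

**Theorem.** *There are absolute constants $A,c>0$ such that, for any sequence $T=T_N\ge(\log N)^A$, with probability tending to one as $N\to\infty$,*

$$
\sup_{0\le p\le1}\left|T\mathcal F(p)-2\arcsin^2\sqrt p\,\right|\le N^{-c}. \tag{2}
$$

*In particular, $J_0=1$ is attained, and its least fluence is $[\pi^2/2+O(N^{-c})]/T$.*

This also solves the variational problem studied in Refs. [4,6].

**Corollary.** *On the same event, for every $\alpha>0$, every global maximizer of $J_0-\alpha\|\varepsilon\|^2$ satisfies*

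$$
J_0=\sin^2\Omega T+O(N^{-c/2}),\qquad T\|\varepsilon\|^2=2(\Omega T)^2+O(N^{-c/4}).
$$

*Here $\Omega=0$ for $T\le2\alpha$. Otherwise $\Omega$ is the root of $4\alpha\Omega=\sin2\Omega T$ with $0<\Omega T<\pi/2$.*

*Proof.* A maximizer has fluence $\mathcal F(J_0)$. By (2), its yield maximizes $p-(2\alpha/T)\arcsin^2\sqrt p$ up to an error $2\alpha N^{-c}/T$. This function is largest at $\sin^2\Omega T$. Its second derivative is at most $-4\alpha/(3T)$, because $\arcsin^2\sqrt p=p+p^2/3+\cdots$ has positive coefficients. This gives the first estimate, and (2) gives the second. ∎

**Conventions.** Throughout, $N$ is large and $\ell=\lceil\log N\rceil$. The letters $C,c$ denote positive absolute constants. We write $K$ for a bound of the form $\ell^C$, and $\delta$ for a bound of the form $K\min(T,N)^{-c}$. The exponents may change from line to line, so that $K\sqrt\delta$ is again written $\delta$. There are finitely many such changes, and $A$ is chosen last so that every $\delta$ tends to zero. For matrices, $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the operator, trace and Hilbert–Schmidt norms.

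### B. Separating the Level Shifts

We work in the eigenbasis of $H_0$, with eigenvalues $E_j$ and differences $\omega_{jk}=E_j-E_k$. In this basis $V$ is still a GOE matrix independent of the $E_j$. Its diagonal part $D$ does not oscillate in the interaction picture, so it must be treated separately from $V^\circ=V-D$.

Call a field *weak* if $T\|\varepsilon\|^2\le100$. Let $\mathcal Q$ be the set of functions $q(t)=\int_0^t\varepsilon$ with $\varepsilon$ weak. It is a compact convex subset of $C[0,T]$, and $|q|\le10$ on it. For a prescribed $q\in\mathcal Q$, consider the auxiliary equation

$$
i\dot\psi=\varepsilon(t)V_q(t)\psi,\qquad
V_q(t)=e^{i(H_0t+q(t)D)}\,V^\circ\,e^{-i(H_0t+q(t)D)} . \tag{3}
$$

When $\dot q=\varepsilon$, this is exactly the original problem, with target $e^{i(H_0T+q(T)D)}\varphi_f$. We keep $q$ fixed until Sec. V B, and all estimates are uniform in $q$.

From now on, "solution" refers to (3). Solutions are continuous under weak $L^2$ convergence of $\varepsilon$ together with uniform convergence of $q$. Consequently the extrema over fields used below are attained.

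## III. Coarse-Grained Picture for Arbitrary Weak Fields

### A. Time Averages of the Coupling

Write $\langle f\rangle_I=|I|^{-1}\int_If\,dt$. We need a short time $\tau=N^{-1/2}$ and a long time $L$. For the latter, divide $[0,T]$ into equal blocks whose length $L$ lies between $\frac12\min(T,N)^{1/2}$ and $\min(T,N)^{1/2}$.

For a unit vector $x$, let $P$ be the projector onto $\mathrm{span}(\varphi_i,x)$. Let $\mathcal T_x$ consist of the Hermitian matrices $X$ with $(1-P)X(1-P)=0$. Call $x$ *regular* if $|\langle x|\varphi_i\rangle|\le N^{-1/4}$ and, on all but a fraction $1/N$ of the blocks $I$,

$$
\left|\langle(\mathrm{tr}\,XV_q)^2\rangle_I-\|X\|_2^2\right|\le KL^{-1/2}\|X\|_2^2 \tag{4}
$$

for all $X\in\mathcal T_x$ and all constants $q\in[-10,10]$. This is analogous to the tangent-space isometry used in matrix completion [13].

**Lemma 1.** *With probability tending to one, $(H_0,V,\varphi_i)$ has the following properties.*

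*(a) We have $\|V^\circ\|\le3\sqrt N$ and $\|D\|\le K$. Also $\|\mathrm{tr}\,XV_0\|_{L^2(I)}\le K\|X\|_1$ for every matrix $X$ and every interval with $|I|\le1$.*

*(b) For averages over $[0,\tau]$, we have $\|\langle V_0^2\rangle-N\|\le KN^{3/4}$. With a bar denoting complex conjugation, every matrix $Y$ satisfies*

$$
\|\langle V_0YV_0\rangle-(\mathrm{tr}\,Y)1\|_2+\|\langle V_0Y\bar V_0\rangle\|_2\le KN^{3/4}\|Y\|_2 .
$$

*(c) A uniformly distributed unit vector is regular with probability at least $1-N^{-100}$.*

The proof uses five known results.

1. A given unit interval contains $k$ or more of the $E_j$ with probability at most $C^k/k!$ [14].
2. Every polynomial $R$ of degree at most $N$ satisfies $\int|R'|e^{-u^2/4}du\le C\sqrt N\int|R|e^{-u^2/4}du$ [15].
3. Let a $d\times d\times d$ tensor have independent centered Gaussian entries of variance $0$ or $1$, with at most $m$ nonzero variances on each coordinate line. Its norm as a trilinear form has mean at most $C(\sqrt m+\log^2d)$ [16].
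4. For independent standard Gaussians $g_i$ and matrices $A_i$ of size at most $N^2$, put $\Sigma^2=\max(\|\sum A_iA_i^\dagger\|,\|\sum A_i^\dagger A_i\|)$. Then $\mathbb P(\|\sum g_iA_i\|>t\Sigma)\le2N^2e^{-t^2/2}$ [17].
5. If each interval of length $1/|I|$ contains at most $m$ members of a list of frequencies, then $\sum_\omega|\langle e^{i\omega t}f\rangle_I|^2\le Cm\langle|f|^2\rangle_I$. This is the large sieve inequality [18].

*Proof.* **Level counts.** The standard GOE norm bound and fact 1 show that, with probability tending to one,

$$
|E_j|\le N,\quad\text{and each unit interval contains at most }\ell\text{ levels}. \tag{5}
$$

We claim that, also with probability tending to one,

$$
\#\{(j,k):j\ne k,\ \omega_{jk}\in J\}\le KN/L\quad\text{whenever }|J|\le1/L . \tag{6}
$$

Label the levels in random order. The conditional density $\rho$ of one level given the others is the modulus of a polynomial of degree $N-1$ times a Gaussian. After rescaling, fact 2 gives $\int_{-N}^N|\rho'|\le C$. Hence the suprema of $\rho$ on the consecutive unit intervals of $[-N,N]$ sum to at most $C$.

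Fix $J$. If (5) holds and the count in (6) exceeds $4\ell m$, we can select $m$ disjoint pairs, since each index occurs in at most $2\ell$ pairs. Fix a candidate set $\Lambda$ of their first indices, and condition on the levels outside $\Lambda$. Each $E_j$ with $j\in\Lambda$ must lie in

$$
[-N,N]\cap\bigcup_{k\notin\Lambda}(E_k+J).
$$

This set has measure at most $2\ell/L$ in each unit interval. Successive conditioning and a sum over $\Lambda$ bound the probability by $\binom Nm(C\ell/L)^m$. This is at most $e^{-m}$ for $m=\lceil e^2C\ell N/L\rceil$. A union bound over $O(NL)$ intervals proves (6). We now fix $H_0$ satisfying (5) and (6).

**Part (a).** The first two bounds are standard. For the third, it suffices to take $I=[0,1]$ and $X$ of rank one. Write $E_j=n_j+r_j$ with integers $n_j$ and $|r_j|\le1/2$. Expanding $e^{\pm ir_jt}$ in power series replaces $E_j$ by $n_j$ at the cost of a constant factor.

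Write $V^\circ=(G+G^{\mathsf T})/\sqrt2$, where $G$ has zero diagonal and independent standard Gaussian entries elsewhere. Parseval's identity on $[0,2\pi]$ reduces the claim to a bound on the tensor $G_{jk}\mathbf 1_{l=n_j-n_k}$. Fact 3 bounds its mean norm by $K$. Gaussian concentration extends this bound to moments of order up to $C\ell^2$.

**Decoupling.** Let $\mathcal B$ be bilinear and let $V'$ be an independent copy of $V^\circ$. Then

$$
\mathcal B(V^\circ,V^\circ)-\mathcal B(V',V')=\mathcal B(V_+,V_-)+\mathcal B(V_-,V_+),
$$

where $V_\pm=(V^\circ\pm V')/\sqrt2$ are again independent copies. By Jensen's inequality, each moment norm of $\mathcal B(V^\circ,V^\circ)-\mathbb E\mathcal B(V^\circ,V^\circ)$ is at most $C$ times that of $\mathcal B(G,V')$. We apply fact 4 to the latter, conditionally on $V'$. Moments of order $\ell^2$ then give failure probabilities at most $e^{-\ell^2}$. Below, $V'[\omega]=\langle e^{i\omega t}V_0'(t)\rangle_I$, and bounds involving $V'$ are meant in these moment norms.

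**Part (b).** Here $I=[0,\tau]$. We have

$$
\mathbb E\,V^\circ YV^\circ=(\mathrm{tr}\,Y)1+Y^{\mathsf T}-2\,\mathrm{diag}\,Y .
$$

This gives the required means of $\langle V_0^2\rangle$ and $\langle V_0YV_0\rangle$. The mean of $\langle V_0Y\bar V_0\rangle$ is $\langle\mathrm{tr}(e^{-2iH_0t}Y)e^{2iH_0t}\rangle+O(\|Y\|_2)$. By fact 5 and its dual, its norm is at most $K\tau^{-1}\|Y\|_2$.

Part (a) gives $\|V'[\omega]\|^2\le K/\tau$. For the two maps of $Y$, the coefficient of $G_{jk}$ is $|j\rangle\langle k|$ tensored with a matrix obeying this bound. Thus $\Sigma^2\le KN/\tau=KN^{3/2}$.

For $\langle V_0^2\rangle$ the coefficient is $|j\rangle\langle k|V'[\omega_{jk}]$. The first sum in fact 4 is bounded as before. For the second, apply fact 5 to the sum over $j$. For unit $y$ this gives

$$
\sum_{j,k}|\langle k|V'[\omega_{jk}]|y\rangle|^2\le K\tau^{-1}\langle\|V_0'y\|^2\rangle\le KN/\tau .
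$$

**Part (c).** Except with probability $e^{-c\ell^2}$, the overlap condition holds and $\mathrm{span}(\varphi_i,x)$ has an orthonormal basis $e_1,e_2$ with $|e_a(k)|^2\le K/N$. Multiplication by $e^{-iqD}$ preserves this bound and is independent of $V^\circ$. So we first take $q=0$ and one block $I$.

Each $X\in\mathcal T_x$ equals $\sum_a(y_ae_a^\dagger+e_ay_a^\dagger)$ with $\|y_a\|\le\|X\|_2$. Direct computation and (5) give

$$
\left|\mathbb E\langle(\mathrm{tr}\,XV_0)^2\rangle_I-\|X\|_2^2\right|
\le\sum_{j,k}|X_{jk}|^2\min(1,|\omega_{jk}|^{-1})\le\frac KN\|X\|_2^2 .
$$

The fluctuation is controlled, uniformly in $X$, by those of the matrices $\langle V_0e_a(V_0e_b)^\dagger\rangle_I$ and $\langle V_0e_a(V_0e_b)^{\mathsf T}\rangle_I$. For these, the two sums in fact 4 are bounded by

$$
\max_{j,k}\|V'[\omega_{jk}]e_b\|^2
\quad\text{and}\quad
\frac KN\sup_{\|y\|=1}\sum_{j\ne k}|\langle y|V'[\omega_{jk}]|e_b\rangle|^2 .
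$$

The second is at most $K/L$ by fact 5, (6) and part (a). In the first, each vector is Gaussian, with mean square norm at most

$$
\frac KN\sum_{l\ne m}\left|\langle e^{i(\omega_{jk}+\omega_{lm})t}\rangle_I\right|^2\le K/L .
$$

The maximum therefore has the same bound, with a larger $K$. This proves (4) for one block and one $q$.

A net of mesh $N^{-2}$ covers all $q$. Markov's inequality, applied first to the fraction of failing blocks and then to the measure of irregular $x$, completes the proof. ∎

We fix $(H_0,V,\varphi_i)$ as in Lemma 1.

### B. Coarse Graining along Slow Paths

The controlled state depends on $V$, so the next estimates have to be deterministic.

For a path $X(t)$ on $[0,s]\subset[0,T]$, define $[X]$ as the infimum of the numbers $R$ such that $\sup_t\|X(t)\|\le R$ and, for some function $g$ with $\|g\|\le R/\sqrt T$,

$$
\|X(t')-X(t)\|\le\|g\|_{L^2[t,t']}\qquad(0\le t'-t\le1). \tag{7}
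$$

For matrices we use the trace norm in this definition. Up to constant factors, $[\cdot]$ is subadditive and submultiplicative.

Introduce

$$
b(v,y)=\mathrm{Im}\langle v|V_q(t)|y\rangle=\mathrm{tr}\,X_{v,y}V_q(t),\qquad
X_{v,y}=\frac{yv^\dagger-vy^\dagger}{2i}.
$$

Then

$$
\mathrm{tr}\,X_{v,y}X_{v',y'}=\tfrac12\mathrm{Re}\left[\langle v|v'\rangle\langle y'|y\rangle-\langle v|y'\rangle\langle v'|y\rangle\right]. \tag{8}
$$

Call a unit vector *good* if it lies within $N^{-1/5}$ of a regular one. Given a good $x$, call a path of unit vectors $v$ *confined* if $[v]\le K$ and $v(t)$ stays within $\delta$ of $\mathrm{span}(\varphi_i,x)$.

**Lemma 2.** *(a) Under (7), every interval $I\subset[0,s]$ satisfies*

$$
\|\mathrm{tr}\,XV_q\|_{L^2(I)}\le K\Big(\sqrt{1+|I|}\,\sup_I\|X\|_1+\|g\|_{L^2(I)}\Big).
$$

*(b) If $\varepsilon$ is weak and $i\dot y=\varepsilon V_qy+\eta V_qz$, then*

$$
[y]\le K\big(\|y(0)\|+\sqrt T\,\|\eta\|\,[z]\big).
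$$

*(c) If $v,v'$ are confined, then for all paths $y,y'$,*

$$
\left|\int_0^s\left\{b(v,y)\,b(v',y')-\mathrm{tr}\,X_{v,y}X_{v',y'}\right\}dt\right|\le\delta\,T\,[y][y'] .
$$

*Proof.* (a) We use a dyadic decomposition of Christ–Kiselev type [19]. First let $q=0$ and $|I|\le1$. Divide $I$ into $2^k$ nested intervals carrying equal parts of $\int_Ig^2$. Let $X_k$ be the step function that takes the value of $X$ at their left endpoints.

The difference $X_k-X_{k-1}$ has $2^k$ constant pieces, each of trace norm at most $2^{-k/2}\|g\|_{L^2(I)}$. By Lemma 1(a), it contributes at most $K\|g\|_{L^2(I)}$. Stop at $k=\lceil\log_2N\rceil$, and bound the remainder using $\|V^\circ\|\le3\sqrt N$.

For longer intervals, sum the squares. For general $q$, apply the result to $\tilde X=e^{-iqD}Xe^{iqD}$, for which $g$ becomes $C|g|+K|\dot q|\sup_I\|X\|_1$.

(b) Let $m$ be the supremum of $\|\langle u|V_q|y\rangle\|_{L^2(I)}$ over constant unit vectors $u$ and intervals with $|I|\le1$. It is finite. The equation and part (a) give (7) for $y$, with $g=2m|\varepsilon|+K[z]|\eta|$. Applying (a) again,

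$$
m\le K\big(\sup\|y\|+m\|\varepsilon\|+[z]\|\eta\|\big).
$$

Since $K\|\varepsilon\|\le1/2$, the middle term can be absorbed. This proves the claim for $\eta=0$, when $\|y\|$ is constant.

In general, pair $y$ with a unit solution $u$ of the homogeneous equation. Then $\frac d{dt}\langle u|y\rangle=-i\eta\langle u|V_q|z\rangle$, and (a) gives $\sup\|y\|\le\|y(0)\|+K\sqrt T\|\eta\|[z]$. The claim follows.

(c) By polarization, it suffices to compare $\int(\mathrm{tr}\,XV_q)^2$ with $\int\|X\|_2^2$ for a Hermitian path with $[X]\le1$ that stays within $\delta$ of $\mathcal T_x$ in trace norm, where $x$ is regular.

We have $[\tilde X]\le K$. Let $g$ be the corresponding function in (7). On a block $I$ starting at $t_I$, replace $\tilde X$ by the constant $e^{-iq(t_I)D}X_Ie^{iq(t_I)D}$, where $X_I\in\mathcal T_x$ is nearest to $X(t_I)$. The error in trace norm is at most $\delta+\sqrt{2L}\|g\|_{L^2(I)}$. By (a), the resulting squared $L^2$ errors in $\mathrm{tr}\,XV_q$ sum to at most

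$$
K(T\delta^2+L^2\|g\|^2)\le\delta T .
$$

Now apply (4). The exceptional blocks and the last incomplete block contribute at most $K(T/N+L)\le\delta T$, again by (a). ∎

Part (b) also controls the dependence on the field. Solutions for weak fields $\varepsilon$ and $\varepsilon+\eta$ with the same unit initial state differ by a path $\xi$ with $[\xi]\le K\sqrt T\|\eta\|$. By induction, the $k$th derivative of $\varepsilon\mapsto\psi(s)$ at a weak field has norm at most $KT^{k/2}$ for $k\le3$.

## IV. The Optimal Field

### A. Stability of the Rabi Transition

The following inequality compares a Rabi-type trajectory with every other weakly driven trajectory, including distant ones. We prove it with a verification function, as in Krotov's method [20].

**Lemma 3.** *There is an absolute constant $c_0>0$ with the following property. Let $\varepsilon$ and $\varepsilon+\eta$ be weak fields on $[0,s]$. Let $\phi,\zeta$ be confined solutions for $\varepsilon$, with $\mathrm{Re}\langle\phi|\zeta\rangle=0$ and $|\langle\phi|\zeta\rangle|\le\delta$. Let $\psi=\phi+\xi$ be the solution for $\varepsilon+\eta$ with $\xi(0)=0$. If $0<\kappa\le9/T$, $\theta<\pi/2$ and $\kappa s\le4\theta+c_0$, then*

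$$
\kappa\int_0^s\eta\,b(\zeta,\xi)\,dt-\frac\kappa2\tan\theta\,\|\xi(s)\|^2\le(1-c_0)\|\eta\|^2 . \tag{9}
$$

*Proof.* Take a small absolute constant $\sigma>0$ and put $c_0=\sigma^2$. Define an increasing angle $\mu(t)$ by

$$
\mu(0)=-\frac\pi2+\frac\sigma4,\qquad
(1+2\sigma\cos^2\mu)\,\dot\mu=\frac\kappa2\Big(1+\frac\sigma2\Big).
$$

The quantity

$$
\int_{\mu(0)}^{\theta-\sigma}(1+2\sigma\cos^2\mu)\,d\mu-\Big(2\theta+\frac{c_0}2\Big)\Big(1+\frac\sigma2\Big)
$$

decreases with $\theta$. At $\theta=\pi/2$ it equals $(\pi/2-5/4)\sigma+O(\sigma^2)>0$. Hence $\mu(s)\le\theta-\sigma$, and $\sec\mu\le C$ throughout.

Put

$$
u_1=\zeta\cos\mu+\phi\sin\mu,\qquad u_2=\phi\cos\mu-\zeta\sin\mu,\qquad r_j=\mathrm{Im}\langle u_j|\xi\rangle,
$$

and define

$$
\Phi=\tfrac12\tan\mu\,\|\xi\|^2-\sigma r_1r_2 .
$$

The second term keeps the estimate strict up to $\theta=\pi/2$. Since $|r_1r_2|\le\frac12\|\xi\|^2$, we have $\Phi(s)\le\frac12\tan\theta\,\|\xi(s)\|^2$. Also $\Phi(0)=0$.

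From $i\dot\xi=\varepsilon V_q\xi+\eta V_q\psi$ we obtain

$$
\tfrac12\tfrac d{dt}\|\xi\|^2=-\eta\,b(\phi,\xi),\qquad
\dot r_1=\dot\mu r_2-\eta\,b(u_1,i\psi),\qquad
\dot r_2=-\dot\mu r_1-\eta\,b(u_2,i\psi).
$$

Therefore $\eta\,b(\zeta,\xi)-\dot\Phi=\eta\,\mathrm{tr}\,XV_q-\Gamma$, where

$$
X=\sec\mu\,X_{u_1,\xi}-\sigma r_2X_{u_1,i\psi}-\sigma r_1X_{u_2,i\psi},
$$

$$
\Gamma=\dot\mu\left[\tfrac12\sec^2\mu\,\|\xi\|^2+\sigma(r_1^2-r_2^2)\right].
$$

Write $\xi=ir_1u_1+\xi'$ and $r=\|\xi'\|$. Then $\|\xi\|^2=r_1^2+r^2$, $|r_2|\le r$, and $X_{u_1,\xi}=r_1u_1u_1^\dagger+X_{u_1,\xi'}$. By (8), these last two matrices are orthogonal and $\|X_{u_1,\xi'}\|_2^2\le r^2/2$. Equation (8) also gives $|\mathrm{tr}\,u_1u_1^\dagger X_{u_2,i\psi}|\le\delta$ and $\|X_{v,y}\|_2\le\|v\|\|y\|$. Consequently

$$
\begin{aligned}
\cos^2\mu\,\|X\|_2^2
&\le r_1^2+\tfrac12r^2+2\sigma\big(\delta r_1^2+2|r_1|r+r^2\big)+\sigma^2(|r_1|+r)^2\\
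&\le(1+35\sigma^2)\,r_1^2+\tfrac34r^2 ,
\end{aligned}
$$

where we used $4\sigma|r_1|r\le32\sigma^2r_1^2+r^2/8$. The equation for $\mu$ then gives

$$
\Gamma\ge\frac\kappa4\Big(1+\frac\sigma2\Big)\sec^2\mu\Big[r_1^2+\frac{1-2\sigma}{1+2\sigma}r^2\Big]
\ge\frac\kappa4\Big(1+\frac\sigma4\Big)\|X\|_2^2 .
$$

After integrating and completing the square, the left side of (9) is at most

$$
\frac{\|\eta\|^2}{1+\sigma/4}+\frac{\kappa^2}4\Big(1+\frac\sigma4\Big)\int_0^s\left\{(\mathrm{tr}\,XV_q)^2-\|X\|_2^2\right\}dt .
$$

The paths $u_1,u_2$ are confined, and $[\xi]\le K\sqrt T\|\eta\|$. By Lemma 2(c), the last term is at most $\delta\|\eta\|^2$. ∎

### B. Uniqueness of the Optimal Field

For $0\le s\le T$, $\beta>0$ and $\psi(0)=\varphi_i$, define

$$
\mathcal J(\varepsilon)=\beta\,\mathrm{Re}\langle x|\psi(s)\rangle-\int_0^s\varepsilon^2dt,\qquad
w(s,\beta,x)=\max_\varepsilon\mathcal J(\varepsilon).
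$$

The CG prediction for $w$ is

$$
w^0(s,\beta)=\max_{0\le\theta\le\pi/2}\left(\beta\sin\theta-2\theta^2/s\right),\qquad w^0(0,\beta)=0 .
$$

Let $\theta$ be the maximizing angle and put $\kappa=\beta\cos\theta$. Then $\kappa s=4\theta$, and

$$
\partial_\beta w^0=\sin\theta,\qquad
\partial_sw^0=\frac{\beta^2}8\left[1-(\partial_\beta w^0)^2\right]. \tag{10}
$$

At $s=T$ we have $\kappa<2\pi/T$ for every $\beta$.

**Proposition 4.** *Let $x$ be good and $\kappa\le8/T$. Then $\mathcal J$ has a unique maximizer $\varepsilon_*$, with $T\|\varepsilon_*\|^2\le20$. For every weak $\varepsilon$,*

$$
\mathcal J(\varepsilon)\le\mathcal J(\varepsilon_*)-c_0\|\varepsilon-\varepsilon_*\|^2 . \tag{11}
$$

*The optimal value and the optimal overlap $a_*=\mathrm{Re}\langle x|\psi_*(s)\rangle$ satisfy*

$$
|w-w^0|\le\delta/T,\qquad |a_*-\sin\theta|\le\delta,\qquad \beta\sqrt{1-a_*^2}\le9/T . \tag{12}
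$$

*Proof.* **The analytic field.** Let $e$ be the normalized component of $\varphi_i$ orthogonal to $x$. Put

$$
\gamma=e\cos\frac{\kappa t}4+x\sin\frac{\kappa t}4,\qquad
\nu=x\cos\frac{\kappa t}4-e\sin\frac{\kappa t}4,\qquad
\varepsilon_0=\frac\kappa2b(x,e)=\frac\kappa2b(\nu,\gamma).
$$

This is the field of Refs. [6,7], written for (3). Lemma 2(c) gives $\|\varepsilon_0\|^2=\kappa^2s/8+O(\delta/T)$.

Any unit solution $\psi$ for $\varepsilon_0$ obeys

$$
\tfrac d{dt}\mathrm{Re}\langle\gamma|\psi\rangle=\tfrac\kappa4\mathrm{Re}\langle\nu|\psi\rangle+\tfrac\kappa2\,b(\nu,\gamma)\,b(\gamma,\psi).
$$

By (8), $\mathrm{tr}\,X_{\nu,\gamma}X_{\gamma,\psi}=-\frac12\mathrm{Re}\langle\nu|\psi\rangle$. Thus Lemma 2(c) shows that $\mathrm{Re}\langle\gamma|\psi\rangle$ is constant up to $\delta$. The same holds for $\mathrm{Re}\langle\nu|\psi\rangle$, because $\mathrm{tr}\,X_{\nu,\gamma}X_{\nu,\psi}=\frac12\mathrm{Re}\langle\gamma|\psi\rangle$.

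Call a field *close* if $\sqrt T\|\varepsilon-\varepsilon_0\|\le\delta$. By Lemma 2(b), a unit solution for a close field that is within $\delta$ of $\gamma$, or of $\nu$, at one time remains so at all times. In particular, the solution $\phi$ starting at $\varphi_i$ equals $\gamma+O(\delta)$.

**A global comparison.** For a close field, write $\mathrm{Re}\langle x|\phi(s)\rangle=\sin\theta'$, so that $\theta'=\theta+O(\delta)$. Let $z$ be the solution with $z(s)=\beta(x-\phi(s)\sin\theta')$. Then $\mathrm{Re}\langle z|\phi\rangle=0$, its norm is $\kappa'=\beta\cos\theta'$, and $\nabla\mathcal J=b(z,\phi)-2\varepsilon$. With $\xi$ as in Lemma 3, we have exactly

$$
\mathcal J(\varepsilon+\eta)-\mathcal J(\varepsilon)
=\int\eta\,\nabla\mathcal J-\|\eta\|^2+\int\eta\,b(z,\xi)-\frac\beta2\sin\theta'\,\|\xi(s)\|^2 .
$$

Suppose that

$$
z=\kappa\nu+O(\kappa\delta). \tag{13}
$$

Then Lemma 3 applies with $\zeta=z/\kappa'$ and the parameters $\kappa',\theta'$. Also $\|\nabla\mathcal J\|\le\delta/\sqrt T$, by Lemma 2(a). Hence, for all weak $\varepsilon+\eta$,

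$$
\mathcal J(\varepsilon+\eta)-\mathcal J(\varepsilon)\le\int\eta\,\nabla\mathcal J-c_0\|\eta\|^2
\le\frac{\delta\|\eta\|}{\sqrt T}-c_0\|\eta\|^2 . \tag{14}
$$

**Verification of (13).** We need (13) for some close field $\varepsilon_1$ with $\mathcal J(\varepsilon_1)=w^0+O(\delta/T)$, and for every close critical point. Note that $x=\gamma(s)\sin\theta+\nu(s)\cos\theta$. If $\theta\le1$, then $\beta\le2\kappa$. So (13) holds for all close fields, and we take $\varepsilon_1=\varepsilon_0$.

If $\theta>1$, then $s>T/2$ and $\kappa>4/T$. For a close field and any solution $y$ with $\mathrm{Re}\langle y|\phi\rangle=0$, Eq. (8) gives $\|X_{y,\phi}\|_2^2\ge\|y\|^2/2$. Since $\phi$ is confined, Lemma 2(c) gives

$$
\|b(y,\phi)\|^2\ge T\|y\|^2/5 . \tag{15}
$$

Let $\varepsilon_1$ minimize $\|\phi(s)-\gamma(s)\|+\frac13\sqrt T\|\varepsilon-\varepsilon_0\|$. Comparison with $\varepsilon_0$ shows that $\varepsilon_1$ is close. If the first term were nonzero at $\varepsilon_1$, its gradient would be $b(y,\phi)$ with $\|y\|\ge1-\delta$. By (15), this gradient would have norm greater than $\sqrt T/3$, contradicting minimality. Thus $\phi(s)=\gamma(s)$ and $z(s)=\kappa\nu(s)$, which gives both required properties of $\varepsilon_1$.

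At a close critical point, $b(z,\phi)=2\varepsilon$. Let $z_0$ be the solution with $z_0(0)=\kappa(x-\varphi_i\,\mathrm{Re}\langle\varphi_i|x\rangle)$. Then $z_0=\kappa\nu+O(\kappa\delta)$, so $\|b(z-z_0,\phi)\|\le\delta/\sqrt T$. Now (15) gives (13).

**Conclusion.** Let $\varepsilon_*$ be any maximizer, and let $\theta'$ refer to $\varepsilon_1$. Then

$$
\|\varepsilon_*\|^2\le\|\varepsilon_1\|^2+\beta(1-\sin\theta')\le\frac{\kappa^2s}8+\kappa+\frac\delta T\le\frac{20}T .
$$

Equation (14) at $\varepsilon_1$ shows that $\varepsilon_*$ is close and that $|w-w^0|\le\delta/T$. Hence (13) holds at $\varepsilon_*$, which gives the rest of (12). Finally, the first inequality in (14) at $\varepsilon_*$ is (11), and it implies uniqueness. ∎

## V. Cancellation of Finite-Time Corrections

### A. Hamilton–Jacobi Equation for the Averaged Optimum

Fix a small absolute constant $c_1>0$. For $T>N^{c_1}$, the bound $\delta$ in (12) is already a power of $1/N$. In this subsection we take $T\le N^{c_1}$ and $\beta\le N^{c_1}$. We write $M$ for any bound $N^{Cc_1}$ with $C$ independent of $c_1$.

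Identify $\mathbb C^N$ with $\mathbb R^n$, where $n=2N$. Let $x$ be Gaussian with covariance $1/n$ times the identity. Expectations and gradients now refer to $x$. Put $W(s,\beta)=\mathbb E\,w(s,\beta,x)$.

**Proposition 5.** *In this range, $|W(T,\beta)-w^0(T,\beta)|\le MN^{-1/8}$.*

*Proof.* Fix $s\le T-\tau$ and $\beta$ with $\kappa(s,\beta)\le7/T$. Let $t\in[s,s+\tau]$ and write $w_t=w(t,\beta,\cdot)$.

The function $w_t$ is convex, and $\nabla w_t=\beta\psi_t$ almost everywhere, where $\psi_t$ is the optimal final state for duration $t$. Since $w$ depends on $\beta$ and $x$ only through $\beta x$, the average $W$ is smooth in $\beta>0$, and

$$
\|\nabla w_t\|=\beta,\qquad \partial_\beta W(t,\beta)=\mathbb E\,x\cdot\psi_t . \tag{16}
$$

Optimal fields are bounded by $\beta\|V^\circ\|\|x\|$, so $w$ is locally Lipschitz in $(t,x)$. It therefore satisfies the Bellman equation almost everywhere [21]:

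$$
\partial_tw_t=\max_{\varepsilon\in\mathbb R}\left\{-\varepsilon\,\nabla w_t\cdot B_tx-\varepsilon^2\right\}=\tfrac14(\nabla w_t\cdot B_tx)^2 . \tag{17}
$$

Here $B_t=-iV_q(t)$ is antisymmetric as a real matrix.

**Smoothness.** Outside a set of probability $2N^{-100}$, the vector $x/\|x\|$ is regular and $|\|x\|-1|\le N^{-1/4}$. Proposition 4 then applies throughout the ball of radius $1/N$ around $x$, with $\beta$ multiplied by the norm of the target. Here we use that $\kappa$ decreases with $s$ and that $\kappa/\beta$ decreases with $\beta$.

By (11), the maximizer is continuous in $x$, and the Hessian of $\mathcal J$ at the maximizer is at most $-2c_0$. Apply the implicit function theorem to $\nabla\mathcal J=0$, using the derivative bounds stated after Lemma 2. The first two derivatives of $\varepsilon_*(x)$ are then bounded by $M$. Thus $\nabla^2w_t$ and $\nabla^3w_t$ have multilinear norms at most $M$ on the ball.

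To handle the exceptional set, convolve $w_t$ three times with the uniform density on a ball of radius $N^{-2}$, and call the result $f_t$. Outside the exceptional set, $f_t$ has the same derivative bounds, and $\|\nabla f_t-\nabla w_t\|\le MN^{-2}$. Everywhere, $\|\nabla^kf_t\|\le\beta N^{3(k-1)}$ for $1\le k\le3$. The exceptional set therefore contributes at most $MN^{-10}$ to the normalized expectations below.

**A Gaussian identity.** For a vector field $Y$, two integrations by parts give the standard formula [22]

$$
\mathbb E\Big(x\cdot Y-\frac{\mathrm{div}\,Y}n\Big)^2=\frac1n\mathbb E\|Y\|^2+\frac1{n^2}\mathbb E\,\mathrm{tr}\,(\nabla Y)^2 . \tag{18}
$$

If $B$ is antisymmetric, then $Y=B^{\mathsf T}\nabla f$ has zero divergence. Hence

$$
\mathbb E(\nabla f\cdot Bx)^2=\frac1n\mathbb E\|B\nabla f\|^2+\frac1{n^2}\mathbb E\,\mathrm{tr}\,(B\nabla^2f)^2 . \tag{19}
$$

For $B=B_t$, we have $\|B\|^2\le9N$. The right side of (19) is then at most

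$$
C\,\mathbb E\|\nabla f\|^2+\frac Cn\,\mathbb E\|\nabla^2f\|_2^2 . \tag{20}
$$

**Freezing the value function.** Equations (17) and (20) give $W(t,\beta)-W(s,\beta)\le M\tau$. Extend the maximizer for duration $s$ by zero, and insert it in (11) for duration $t$. With Lemma 2(b), this gives $\|\psi_t-\psi_s\|^2\le M(w_t-w_s)$ outside the exceptional set. Since $w_t\ge w_s$ everywhere,

$$
\mathbb E\|\psi_t-\psi_s\|^2\le M\tau . \tag{21}
$$

Put $h=f_t-f_s$. Expand the components of $\nabla h$ in Hermite polynomials, and use $k\le m+k(k-1)/m$ for integers $k\ge0$ and $m\ge1$. The result is

$$
\frac1n\mathbb E\|\nabla^2h\|_2^2\le m\,\mathbb E\|\nabla h\|^2+\frac1{mn^2}\sum_{j,k}\mathbb E\|\nabla\partial_j\partial_kh\|^2\le M\Big(m\tau+\frac1m\Big).
$$

Choose $m=\lceil\tau^{-1/2}\rceil$. Then (20) gives $\mathbb E(\nabla h\cdot B_tx)^2\le M\sqrt\tau$. So we may replace $w_t$ by $f_s$ in the expectation of (17), with error $M\tau^{1/4}=MN^{-1/8}$.

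**The closed equation.** We now average (19), with $f=f_s$, over $t\in[s,s+\tau]$. On this interval $V_q(t)$ is a fixed unitary conjugate of $V_0(t-s)$, up to an error $K\sqrt{N\tau}=KN^{1/4}$ in operator norm. The bounds of Lemma 1(b) therefore hold for it.

By (16), the first term of (19) averages to $\beta^2/2+O(MN^{-1/4})$.

For the second term, write the real symmetric Hessian as $y\mapsto Z_1y+Z_2\bar y$, with $Z_1$ Hermitian. Its real trace is $\Delta f_s=2\,\mathrm{tr}\,Z_1$, and $\mathbb E(\|Z_1\|_2^2+\|Z_2\|_2^2)\le MN$. Moreover,

$$
\mathrm{tr}\,(B_t\nabla^2f_s)^2=2\,\mathrm{Re}\,\mathrm{tr}\left(-V_qZ_1V_qZ_1+V_qZ_2\bar V_q\bar Z_2\right).
$$

By Lemma 1(b), the second term of (19) averages to

$$
-\tfrac12\mathbb E(\Delta f_s/n)^2+O(MN^{-1/4}).
$$

Equation (18) with $Y=\nabla f_s$ shows that $\Delta f_s/n-x\cdot\nabla f_s$ has mean square at most $M/n$. The Gaussian Poincaré inequality bounds the variance of $x\cdot\nabla f_s$ by $M/n$. Hence (16) gives

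$$
\mathbb E(\Delta f_s/n)^2=\beta^2(\partial_\beta W)^2+O(MN^{-1/2}).
$$

Define the $C^1$ function $U(s,\beta)=\langle W(\cdot,\beta)\rangle_{[s,s+\tau]}$. By (16) and (21), $\partial_\beta U=\partial_\beta W+O(M\sqrt\tau)$. Wherever $\kappa\le7/T$, we have thus shown that

$$
\partial_sU=\frac{\beta^2}8\left[1-(\partial_\beta U)^2\right]+O(MN^{-1/8}). \tag{22}
$$

This is the CG equation (10), and the coarse-graining error $\delta$ no longer appears in it.

**Integration.** Starting at $s=T-\tau$, follow backward a solution of

$$
\frac{d\beta}{ds}=\frac{\beta^2}8\left(\partial_\beta U+\partial_\beta w^0\right).
$$

By (10) and (22), $U-w^0$ changes along this curve at a rate $O(MN^{-1/8})$.

We must check that the curve stays where (22) holds. The function $W$ is convex in $\beta$, nonnegative, and zero at $\beta=0$. So $\partial_\beta U\ge0$, and $\beta$ does not increase as we go backward. Also $\partial_\beta U=\sin\theta+O(\delta)$, by (12). Differentiating $1/\beta=\kappa^{-1}\cos(\kappa s/4)$ then gives

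$$
(\cos\theta+\theta\sin\theta)\,\frac d{ds}\frac1\kappa=O(\delta).
$$

The prefactor is at least $1$, and initially $1/\kappa\ge(T-\tau)/(2\pi)$. Hence $\kappa<7/T$ all the way to $s=0$.

Finally, $U(0,\beta)=O(M\tau)$. Passing from $U(T-\tau,\beta)$ to $W(T,\beta)$ costs $O(M\tau)$, as does the corresponding change in $w^0$. ∎

### B. Least Fluence and Perfect Control

We now prove the Theorem. For $q\in\mathcal Q$ and a phase $\lambda$, put

$$
x_{q,\lambda}=e^{i\lambda}e^{i(H_0T+q(T)D)}\varphi_f .
$$

Let $w_{q,\lambda}(\beta)$ be the optimal value for (3) with this target and duration $T$. We claim that, with probability tending to one,

$$
|w_{q,\lambda}(\beta)-w^0(T,\beta)|\le N^{-c}/T\qquad\text{for all }q,\ \lambda\text{ and }\beta>0 . \tag{23}
$$

**Uniformity.** Each $x_{q,\lambda}$ is uniformly distributed. By Lemma 1(c) and a net in $(q(T),\lambda)$ of polynomial size, all these vectors are good with probability tending to one. If $T>N^{c_1}$, then (23) follows from (12).

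Let $T\le N^{c_1}$, and first take $\beta\le N^{c_1}$. For a weak field, varying $q$ in a direction $h$ changes a fixed component of $\psi(T)$ at the rate

$$
\int_0^T\varepsilon\,h\,\langle u|(DV_q-V_qD)|\psi\rangle\,dt ,
$$

where $u$ is a unit solution. Lemma 2 bounds this by $K\|h\|_\infty$. Thus $w_{q,\lambda}(\beta)$ is $M$-Lipschitz in $(q,\lambda,\beta)$, with the supremum norm on $q$.

The members of $\mathcal Q$ are uniformly Hölder continuous of order $1/2$ in $t/T$. The parameters $(q,\lambda,\beta)$ therefore have an $N^{-1/8}$-net with at most $\exp(CN^{1/4})$ points.

Write $\varphi_f=x/\|x\|$ with $x$ Gaussian, and note that $w$ is $\beta$-Lipschitz in its target. At each net point, Gaussian concentration gives $|w-W|\le\beta N^{-1/8}$ except with probability $2\exp(-N^{3/4})$. Normalizing $x$ costs at most $\beta N^{-1/4}$, with probability tending to one. Proposition 5 now gives (23) for these $\beta$, provided $c_1$ is small enough.

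For $\beta>N^{c_1}$, Eq. (12) gives

$$
0\le1-\partial_\beta w_{q,\lambda}=1-a_*\le81/(\beta T)^2 .
$$

The same bound holds for $w^0$. Integrating from $N^{c_1}$ proves (23) for all $\beta$.

**Lower bound on the fluence.** Put $F^0(a)=(2/T)\arcsin^2a$. Its second derivative is at least $4/T$. By Legendre duality,

$$
\sup_{\beta>0}\{\beta a-w^0(T,\beta)\}=F^0(a_+),\qquad a_+=\max(a,0),\quad |a|\le1 . \tag{24}
$$

Suppose that $\varepsilon$ gives $J_0\ge p$ in the original system. If $\varepsilon$ is not weak, its fluence already exceeds $F^0(1)$. Otherwise take $q=\int_0^t\varepsilon$, and choose $\lambda$ so that the overlap is real and nonnegative. Then $\beta\sqrt p-\|\varepsilon\|^2\le w_{q,\lambda}(\beta)$ for all $\beta$. Equations (23) and (24) give

$$
\|\varepsilon\|^2\ge F^0(\sqrt p)-N^{-c}/T .
$$

**Upper bound on the fluence.** Fix $\beta$, and let $\varepsilon_*[q]$ be the maximizer for the target $x_{q,0}$. The map $q\mapsto\int_0^t\varepsilon_*[q]$ sends $\mathcal Q$ into itself. It is continuous: if $q_k\to q$, every weak limit point of $\varepsilon_*[q_k]$ is a maximizer for $q$, and that maximizer is unique.

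Schauder's theorem gives a fixed point. At this point $\dot q=\varepsilon_*$, so the auxiliary dynamics coincides with the original one.

Let $a$ and $F$ be the real overlap and the fluence of this field. We have $w_{q,0}(\beta')\ge\beta'a-F$ for all $\beta'$, with equality at $\beta'=\beta$. By (23) and (24),

$$
|F-F^0(a_+)|\le N^{-c}/T,\qquad
\beta a_+-F^0(a_+)\ge w^0(T,\beta)-2N^{-c}/T .
$$

The second inequality and the convexity bound on $F^0$ imply $|a_+-\sin\theta|\le N^{-c/2}$.

If $\sqrt p+N^{-c/2}<1$, choose $\beta$ so that $\sin\theta=\sqrt p+N^{-c/2}$. Then $J_0\ge p$ and

$$
F\le F^0(\sqrt p)+CN^{-c/4}/T .
$$

For the remaining $p$, let $\beta\to\infty$ at fixed $N$. By (12) the overlap tends to $1$, while $F\le F^0(1)+N^{-c}/T$. A weak limit of these fields gives $J_0=1$ with the same bound on the fluence. Since $F^0(1)-F^0(\sqrt p)\le CN^{-c/4}/T$ for these $p$, reducing $c$ proves (2). ∎

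## VI. Summary and Discussion

We have determined the relation between yield and fluence for a random matrix system driven by one field. It is the CG law of Ref. [6], now established as the optimum over all fields, up to and including perfect control. Its accuracy is a power of $1/N$ from polylogarithmic target times onward.

Coarse graining, with its finite-time errors, serves to show that the optimum is unique and stable. Once that is known, averaging over the target closes the Bellman equation on a time scale much shorter than the inverse level spacing, and those errors drop out. The cancellation resembles dimensional reduction in random-field models [23]. It concerns the optimal value: we do not claim that the analytic field itself reaches this accuracy.

Three problems remain.

(a) We have not optimized $A$ or $c$, and the theorem gives no numerical guarantee at the matrix sizes simulated in Ref. [6]. We conjecture that $T\mathcal F(p)\to2\arcsin^2\sqrt p$ for every fixed $T$ above an absolute threshold. Parameter counting [9] suggests that the law fails for $T\ll1$.

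(b) The proof uses $H_0$ only through the level counts (5) and (6), so it applies to any spectrum satisfying them. It does rely on a full Gaussian coupling matrix. The corresponding law for banded couplings [8] is open.

(c) We have steered a single state. It would be interesting to know whether the same cancellation occurs when several states are steered simultaneously.
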